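\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newcommand{\B}{\mathbb{B}^n}
\newcommand{\sun}{\mathrm{SU}(n,1)}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dup}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Atomic decompositions of Bergman spaces]{A short proof of the atomic decomposition of Bergman spaces with general atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32A36, 42C15; Secondary 22D10, 46E15}
\keywords{Bergman spaces, coorbit spaces, atomic decompositions, Banach frames, holomorphic discrete series}

\begin{abstract}
Christensen, Gr\"ochenig and \'Olafsson showed that every non-zero smooth vector of the scalar holomorphic discrete series of $\sun$ generates atomic decompositions and Banach frames for the weighted Bergman spaces on the unit ball. We give a direct proof, based on the mean value property, Schur's test, and the uniform continuity of the atom. Neither general coorbit theory nor the orthogonality relations are used. The proof covers every real parameter of the series and extends to all non-zero atoms in the ball algebra.
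\end{abstract}

\maketitle

\section{Introduction}

\noindent
The coorbit theory of Feichtinger and Gr\"ochenig \cite{FG88,FG89,Gr91} measures a function by the size of its representation coefficients, and expands it along a discrete part of a group orbit. For the holomorphic discrete series of $\sun$, the orbit of the constant function consists of normalized Bergman kernels, and the resulting expansions are those of Coifman and Rochberg \cite{CR80} and Luecking \cite{Lu85}. Christensen, Gr\"ochenig and \'Olafsson \cite{CGO} proved that any non-zero smooth vector, for instance any non-zero polynomial, can take the place of the constant function. For the disc, results of this kind had been obtained by Pap \cite{Pap}. The aim of this note is a short proof of the theorem of \cite{CGO}.

We first fix the notation. Let $dv$ be normalized volume measure on the unit ball $\B\subseteq\mathbb{C}^n$, and write $\rho(z)=1-|z|^2$. For $\alpha>-1$ let $dv_\alpha=c_\alpha\rho^\alpha\,dv$, with $c_\alpha$ chosen to give total mass one. The Bergman space $\cA^p_\alpha$ consists of the holomorphic functions in $L^p_\alpha=L^p(\B,v_\alpha)$. Throughout, $G$ is $\sun$ or one of its finite covering groups, $o$ is the origin, and
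\[
h(x)=1-|x\cdot o|^2,\qquad x\in G.
\]
For $\sigma>n$ the discrete series acts on $\cV_\sigma=\cA^2_{\sigma-n-1}$ by
\begin{equation}\label{eq:pisigma}
\pi_\sigma(x)f(z)=(\overline d-\dup{z}{b})^{-\sigma}f(x^{-1}\cdot z),
\end{equation}
where $\left(\begin{smallmatrix}b\\ d\end{smallmatrix}\right)$ is the last column of the matrix of $x$. The branch of the power affects $\pi_\sigma(x)$ only through a unimodular factor, which plays no role in the theorem below. The smooth vectors $\cV_\sigma^\infty$ and the distribution vectors $\cV_\sigma^{-\infty}$ are recalled in Section~\ref{sec:smooth}. The wavelet transform of $f\in\cV_\sigma^{-\infty}$ with respect to $\zeta\in\cV_\sigma^\infty$ is $W_\zeta f(x)=(f,\pi_\sigma(x)\zeta)$.

A set $X=\{x_i:i\in I\}\subseteq G$ is \emph{$U$-dense} if the sets $x_iU$ cover $G$. It is \emph{relatively separated} if $\sup_{x\in G}\#(X\cap xC)<\infty$ for each compact $C\subseteq G$. We write $L^p_t(G)=L^p(G,h^t\,dx)$, and $\ell^p_t(X)$ is the sequence space with norm $\|c\|=(\sum_i|c_i|^ph(x_i)^t)^{1/p}$. The symbol $\asymp$ denotes inequality in both directions up to constants.

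\begin{theorem}\label{thm:main}
Let $\sigma>n$, $1\le p<\infty$ and $-1<\alpha<p(\sigma-n)-1$, and put $t=\alpha+n+1-\sigma p/2$. Let $\zeta\in\cV_\sigma^\infty$ be non-zero.

\smallskip
\textup{(A)} We have $\cA^p_\alpha=\{f\in\cV_\sigma^{-\infty}:W_\zeta f\in L^p_t(G)\}$ and $\|f\|_{\cA^p_\alpha}\asymp\|W_\zeta f\|_{L^p_t(G)}$. In particular, the coorbit space on the right does not depend on $\zeta$.

\smallskip\noindent
Moreover, there is a neighborhood $U$ of the identity such that every relatively separated, $U$-dense set $X\subseteq G$ has the following two properties.

\smallskip
\textup{(B)} The map $c\mapsto\sum_ic_i\pi_\sigma(x_i)\zeta$ is bounded from $\ell^p_t(X)$ to $\cA^p_\alpha$. There are functionals $c_i\in(\cA^p_\alpha)^*$ such that, for all $f\in\cA^p_\alpha$,
\[
f=\sum_ic_i(f)\,\pi_\sigma(x_i)\zeta
\qquad\text{and}\qquad
\|(c_i(f))_i\|_{\ell^p_t(X)}\asymp\|f\|_{\cA^p_\alpha}.
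\]

\textup{(C)} There are $\widetilde\zeta_i\in\cA^p_\alpha$ such that $c\mapsto\sum_ic_i\widetilde\zeta_i$ is bounded from $\ell^p_t(X)$ to $\cA^p_\alpha$ and, for all $f\in\cA^p_\alpha$,
\[
f=\sum_iW_\zeta f(x_i)\,\widetilde\zeta_i
\qquad\text{and}\qquad
\|(W_\zeta f(x_i))_i\|_{\ell^p_t(X)}\asymp\|f\|_{\cA^p_\alpha}.
\]
All these series converge unconditionally in $\cA^p_\alpha$.
\end{theorem}

For rational $\sigma$, with $G$ a covering on which $\pi_\sigma$ is a representation, this is \cite[Theorem~3.17]{CGO}. The two theorems announced in the introduction of that paper are the case $\zeta=1$, $t=0$. Its results for the solvable group $S$ are recovered in Corollary~\ref{cor:S}.

The proof in \cite{CGO} verifies the axioms of the coorbit theory for dual pairs \cite{CO11}. It extends the orthogonality relations to distribution vectors, estimates the matrix coefficients of smooth vectors, and then applies the sampling theorems of \cite{Ch12}, which control oscillations by Lie derivatives of the kernel. Christensen, Darweesh and \'Olafsson \cite{CDO} removed the rationality of $\sigma$ by building a coorbit theory for projective representations. The work closest to ours is that of Christensen and \'Olafsson \cite{CO20} on bounded symmetric domains. It dispenses with much of the abstract framework, but it changes the analyzing vector by means of twisted convolution, the orthogonality relations and smooth cut-off functions, and it quotes the discretization theorem from \cite{CDO}.

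Two observations replace this machinery. The first concerns the trivial pointwise inequality
\[
|\pi_\sigma(x)\varphi|\le\|\varphi\|_\infty\,|\pi_\sigma(x)1|.
\]
The boundedness of smooth vectors is already used in \cite{CGO,CO20} to estimate matrix coefficients. Here we also apply the inequality to $\varphi=\pi_\sigma(u)\zeta-\zeta$, which is uniformly small for $u$ near the identity. This bounds the discretization error by a small multiple of one fixed positive operator, so no sampling theory is needed. The second observation is that a single average over the stabilizer of $o$ proves the reproducing formula directly for every distribution in the coorbit space. Such an average is familiar from proofs that $\pi_\sigma$ is irreducible.

The remaining ideas are classical. Lemma~\ref{lem:FR} goes back to Forelli and Rudin \cite{FR74}, and we include its usual proof. The inversion of a Riemann sum by a Neumann series is the method of \cite{CR80,FG89,Gr91}.

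Section~2 collects the facts about the ball that we need. Section~3 contains the reproducing formula, its discretization, and the proof of Theorem~\ref{thm:main}.

\section{Bergman spaces and the discrete series}

\noindent
Apart from general properties of Haar measure, we quote only the Bergman reproducing formula \eqref{eq:bergman}, the M\"obius identity \eqref{eq:moebius}, the invariant measure of the ball, and the description of the spaces $\cV_\sigma^{\pm\infty}$ that occur in the theorem. From now on $\sigma,p,\alpha,t$ are as in Theorem~\ref{thm:main}.

\subsection{The Bergman kernel}
Put
\[
\mu=v_{\sigma-n-1},\qquad (f,g)=\int_{\B}f\overline g\,d\mu,\qquad e_w(z)=(1-\dup{z}{w})^{-\sigma}.
\]
Every holomorphic $f\in L^1(\mu)$ satisfies
\begin{equation}\label{eq:bergman}
f(w)=(f,e_w),\qquad w\in\B,
\end{equation}
see \cite[Theorem~2.2]{Zhu}. We write $f=\sum_mf_m$ for the expansion into homogeneous polynomials; terms of different degrees are orthogonal. The term of degree $m$ in $e_w$ is $\frac{(\sigma)_m}{m!}\dup{\cdot}{w}^m$, where $(s)_m=\Gamma(s+m)/\Gamma(s)$. Hence \eqref{eq:bergman} and the Cauchy--Schwarz inequality give, for every $\sigma>n$,
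\begin{equation}\label{eq:homog}
\|\dup{\cdot}{w}^m\|_{\cV_\sigma}^2=\frac{m!}{(\sigma)_m}|w|^{2m},
\qquad
|f_m(w)|^2\le\frac{(\sigma)_m}{m!}|w|^{2m}\,\|f_m\|_{\cV_\sigma}^2 .
\end{equation}
By Stirling's formula, $(s)_m/m!\asymp(1+m)^{s-1}$ for $s>0$.

\begin{lemma}\label{lem:FR}
Let $P^+g(z)=\int_{\B}|g(w)|\,|e_w(z)|\,d\mu(w)$. There is a constant $M\ge1$ such that $\|P^+g\|_{L^p_\alpha}\le M\|g\|_{L^p_\alpha}$ for all $g\in L^p_\alpha$. Moreover $L^p_\alpha\subseteq L^1(\mu)$, and $P^+g$ is finite at every point.
\end{lemma}

\begin{proof}
Let $0<a<\sigma-n$ and $\tau=\sigma-a$. Then $P^+(\rho^{-a})(z)$ is a constant multiple of the squared norm of $(1-\dup{\cdot}{z})^{-\sigma/2}$ in $\cV_\tau$. By \eqref{eq:homog},
\begin{equation}\label{eq:test}
P^+(\rho^{-a})(z)=C\sum_m\Big(\frac{(\sigma/2)_m}{m!}\Big)^2\frac{m!}{(\tau)_m}|z|^{2m}
\le C'\sum_m\frac{(a)_m}{m!}|z|^{2m}=C'\rho(z)^{-a}.
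\end{equation}
Now take $a=(\alpha+1)/p$ and $b=\sigma-n-a$. The hypothesis on $\alpha$ says that $a$ and $b$ lie in $(0,\sigma-n)$, and $dv_\alpha$ is a constant multiple of $\rho^{a(p-1)-b}d\mu$. H\"older's inequality and \eqref{eq:test} give $(P^+g)^p\le C\rho^{-a(p-1)}P^+(|g|^p\rho^{a(p-1)})$. Since $|e_w(z)|$ is symmetric in $z$ and $w$, Tonelli's theorem and \eqref{eq:test} for $b$ yield
\[
\int(P^+g)^p\rho^{a(p-1)-b}\,d\mu
\le C\int|g|^p\rho^{a(p-1)}P^+(\rho^{-b})\,d\mu
\le C'\int|g|^p\rho^{a(p-1)-b}\,d\mu .
\]
The last two assertions follow from $2^{-\sigma}\le|e_w(z)|\le(1-|z|)^{-\sigma}$.
\end{proof}

\subsection{The group action and its representation}
The group $G$ is unimodular. It acts transitively on $\B$ by automorphisms, and the action extends continuously to the closed ball. The stabilizer $K$ of $o$ is compact, acts by unitary maps, and contains the rotations $z\mapsto e^{i\theta}z$. We give $K$ its Haar probability measure. The identity
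\begin{equation}\label{eq:moebius}
\rho(x^{-1}\cdot z)=\frac{h(x)\,\rho(z)}{|1-\dup{z}{x\cdot o}|^2}
\end{equation}
and the invariance of $\rho^{-n-1}dv$ can be found in \cite[Section~2.2]{Ru}. The invariance lets us normalize the Haar measure of $G$ by
\begin{equation}\label{eq:haar}
\int_Gg(x\cdot o)\,h(x)^\sigma\,dx=\int_{\B}g\,d\mu .
\end{equation}
Taking $z=o$ in \eqref{eq:moebius} gives $h(x^{-1})=h(x)$. Replacing $x$ by $x^{-1}$ and taking $z=u\cdot o$ then gives
\begin{equation}\label{eq:moderate}
h(xu)\asymp h(x)\qquad\text{for $x\in G$ and $u$ in a fixed compact set.}
\end{equation}

In \eqref{eq:pisigma} we have $x\cdot o=b/d$ and $h(x)=|d|^{-2}$. So $\pi_\sigma(x)$ is a unimodular multiple of the operator
\begin{equation}\label{eq:pi}
\pi(x)f(z)=h(x)^{\sigma/2}\,e_{x\cdot o}(z)\,f(x^{-1}\cdot z).
\end{equation}
We work with $\pi$, which is defined on $G$ for every real $\sigma$, and from now on $W_\zeta f(x)=(f,\pi(x)\zeta)$.

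\begin{lemma}\label{lem:pi}
Let $x,y\in G$ and $k\in K$, and let $\varphi$ be bounded and holomorphic.
\begin{enumerate}
\item $|\pi(x)\varphi|\le\|\varphi\|_\infty|\pi(x)1|$ pointwise on $\B$.
\item $\pi(k)\varphi=\varphi\circ k^{-1}$, $\ \pi(yk)=\pi(y)\pi(k)$, and $(\pi(y)\varphi)(y\cdot o)=h(y)^{-\sigma/2}\varphi(o)$.
\item $\pi(yx)$ is a unimodular multiple of $\pi(y)\pi(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) are read off from \eqref{eq:pi}. By \eqref{eq:moebius}, both operators in (3) have the form $f\mapsto j\cdot f\circ(yx)^{-1}$ with $j$ holomorphic and $|j(z)|^2=\big(\rho((yx)^{-1}\cdot z)/\rho(z)\big)^\sigma$. The quotient of the two multipliers is holomorphic of modulus one, hence constant.
\end{proof}

The expression $(f,\varphi)\,\varphi$ does not change when $\varphi$ is multiplied by a unimodular constant. For this reason the factor in (3) never has to be tracked.

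\subsection{Smooth vectors and mean values}\label{sec:smooth}
By Ch\'ebli and Faraut \cite{CF04}, the Fr\'echet space of smooth vectors and the space of continuous conjugate linear functionals on it are
\begin{align*}
\cV_\sigma^\infty&=\Big\{\varphi=\sum_m\varphi_m:\ \|\varphi_m\|_{\cV_\sigma}=O(m^{-N})\text{ for every }N\Big\},\\
\cV_\sigma^{-\infty}&=\Big\{f=\sum_mf_m:\ \|f_m\|_{\cV_\sigma}=O(m^{N})\text{ for some }N\Big\},
\end{align*}
with the pairing $(f,\varphi)=\sum_m(f_m,\varphi_m)$. As for any unitary representation, the action on the smooth vectors is continuous. By \eqref{eq:homog}, each $f\in\cV_\sigma^{-\infty}$ is a holomorphic function on $\B$, and $(f,e_w)=\sum_mf_m(w)=f(w)$. Thus
\begin{equation}\label{eq:W1}
(f,\pi(y)1)=h(y)^{\sigma/2}f(y\cdot o).
\end{equation}

\begin{lemma}\label{lem:smooth}
Let $\varphi\in\cV_\sigma^\infty$.
\begin{enumerate}
\item $\varphi$ extends continuously to the closed ball.
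\item Every $f\in\cA^p_\alpha$ belongs to $\cV_\sigma^{-\infty}$, and $(f,\varphi)=\int f\overline\varphi\,d\mu$.
\item For $f\in\cV_\sigma^{-\infty}$ and $y\in G$,
\[
\int_K(f,\pi(yk)\varphi)\,dk=\overline{\varphi(o)}\;h(y)^{\sigma/2}f(y\cdot o).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:homog}, the series $\sum_m\varphi_m$ converges uniformly on the closed ball.

(2) We have $f\in L^1(\mu)$ by Lemma~\ref{lem:FR}. Integration over circles shows that $\int f\overline q\,d\mu=(f_m,q)$ for every homogeneous polynomial $q$ of degree $m$. The choice $q=f_m$ gives $\|f_m\|_{\cV_\sigma}^2\le\|f\|_{L^1(\mu)}\|f_m\|_\infty$, so $\|f_m\|_{\cV_\sigma}$ grows at most polynomially by \eqref{eq:homog}. Taking $q=\varphi_m$ and summing over $m$ gives the formula.

(3) Let $g\in\cV_\sigma^{-\infty}$ be the functional $(f,\pi(y)\,\cdot\,)$. The integrand is $\sum_m(g_m,\varphi_m\circ k^{-1})$, and this series converges uniformly in $k$. Because $K$ contains the rotations, each term with $m\ge1$ has mean zero. The remaining term is $\overline{\varphi(o)}\,(g,1)$, which is given by \eqref{eq:W1}.
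\end{proof}

\section{Wavelets, frames and atomic decompositions}

\noindent
Fix a non-zero $\zeta\in\cV_\sigma^\infty$. After scaling we may assume that $\|\zeta\|_\infty=1$, and we set
\[
\gamma=\|\zeta\|_{\cV_\sigma}^2\in(0,1].
\]
Let $Y=L^p_t(G)$. By \eqref{eq:haar} and the choice of $t$, we can multiply the norm of $Y$ by a constant so that
\[
J:L^p_\alpha\to Y,\qquad Jg(x)=h(x)^{\sigma/2}g(x\cdot o),
\]
is an isometry. Norms without a subscript are taken in $L^p_\alpha$, $Y$ or $\ell^p_t(X)$, according to the argument.

\subsection{Bergman spaces as coorbits}
All our estimates pass through the two majorants
\[
W^+g(x)=\int_{\B}|g|\,|\pi(x)1|\,d\mu,
\qquad
V^+F(z)=\int_G|F(x)|\,|\pi(x)1(z)|\,dx .
\]
By Lemma~\ref{lem:pi}(1),
\begin{equation}\label{eq:dom}
|(f,\pi(x)\varphi)|\le\|\varphi\|_\infty W^+f(x)\qquad\text{for }f\in\cA^p_\alpha,\ \varphi\in\cV_\sigma^\infty .
\end{equation}
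Both majorants reduce to $P^+$, by an argument that also appears in \cite[Section~3]{CO20}.

\begin{lemma}\label{lem:major}
For $g\in L^p_\alpha$ and $F\in Y$ we have $\|W^+g\|\le M\|g\|$ and $\|V^+F\|\le M\|F\|$, and $V^+F$ is finite at every point.
\end{lemma}

\begin{proof}
We have $W^+g=JP^+g$. Given $F$, define $g$ by $Jg(x)=\int_K|F(xk)|\,dk$. Then $\|g\|\le\|F\|$ by Jensen's inequality, and $V^+F=P^+g$ by \eqref{eq:haar}. Now apply Lemma~\ref{lem:FR}.
\end{proof}

\begin{proposition}[Reproducing formula]\label{prop:rep}
If $f\in\cV_\sigma^{-\infty}$ and $W_\zeta f\in Y$, then for every $z\in\B$
\begin{equation}\label{eq:rep}
\int_G(f,\pi(x)\zeta)\,\pi(x)\zeta(z)\,dx=\gamma f(z).
\end{equation}
\end{proposition}

\begin{proof}
The integral of the absolute value is at most $V^+W_\zeta f(z)<\infty$. Write $z=y\cdot o$, let $k\in K$, and substitute $ykx$ for $x$. By Lemma~\ref{lem:pi}(2) and (3), the left side of \eqref{eq:rep} becomes
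\[
h(y)^{-\sigma/2}\int_G(f,\pi(yk)\pi(x)\zeta)\;\pi(x)\zeta(o)\,dx .
\]
Neither this integral nor the integral of the absolute value depends on $k$. We may therefore integrate over $k\in K$ and use Fubini's theorem. Lemma~\ref{lem:smooth}(3), with $\varphi=\pi(x)\zeta$, gives the value
\[
f(z)\int_G|\pi(x)\zeta(o)|^2\,dx=f(z)\int_G|\zeta(x^{-1}\cdot o)|^2h(x)^\sigma\,dx .
\]
The last integral equals $\gamma$, by the substitution $x\mapsto x^{-1}$ and \eqref{eq:haar}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(A)}]
If $f\in\cA^p_\alpha$, then $f\in\cV_\sigma^{-\infty}$ and $|W_\zeta f|\le W^+f$. Conversely, if $f\in\cV_\sigma^{-\infty}$ and $W_\zeta f\in Y$, then $\gamma|f|\le V^+W_\zeta f$ by \eqref{eq:rep}. Lemma~\ref{lem:major} shows that the two spaces coincide and that
\[
\gamma M^{-1}\|f\|\le\|W_\zeta f\|\le M\|f\| .\qedhere
\]
\end{proof}

\subsection{Atomic decompositions and frames via the group $G$}\label{sec:disc}
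Put $\epsilon=\gamma/(6M^2)<1$. By Lemma~\ref{lem:smooth}(1), the function $(u,z)\mapsto\pi(u)\zeta(z)$ is continuous on $G\times\overline{\B}$. Hence there is a compact symmetric neighborhood $U$ of the identity such that
\begin{equation}\label{eq:U}
\|\pi(u)\zeta-\zeta\|_\infty\le\epsilon\qquad\text{for all }u\in U.
\end{equation}
Let $X=\{x_1,x_2,\dots\}$ be relatively separated, hence countable, and $U$-dense. Write $\zeta_i=\pi(x_i)\zeta$. For $x\in x_iU$, Lemma~\ref{lem:pi}(3) applied to $x_i=x(x^{-1}x_i)$ shows that
\begin{equation}\label{eq:key}
\zeta_i\text{ is a unimodular multiple of }\pi(x)\eta,\quad\text{where }\eta=\pi(x^{-1}x_i)\zeta,\quad\|\eta-\zeta\|_\infty\le\epsilon,\quad\|\eta\|_\infty\le2 .
\end{equation}

\begin{lemma}\label{lem:bessel}
The maps $f\mapsto((f,\zeta_i))_i$ from $\cA^p_\alpha$ to $\ell^p_t(X)$ and $c\mapsto\sum_ic_i\zeta_i$ from $\ell^p_t(X)$ to $\cA^p_\alpha$ are bounded. The series converges absolutely at every point and unconditionally in $\cA^p_\alpha$.
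\end{lemma}

\begin{proof}
For a sequence $c$ put $F_c=\sum_i|c_i|1_{x_iU}$. There is an $N$ such that no point lies in more than $N$ of the sets $x_iU$. These sets all have Haar measure $|U|$, so \eqref{eq:moderate} gives $\|F_c\|\asymp\|c\|$.

By \eqref{eq:key}, $|\zeta_i|\le2|\pi(x)1|$ for every $x\in x_iU$. For $c_i=(f,\zeta_i)$ this gives $F_c\le2N\,W^+f$. For arbitrary $c$, averaging the same inequality over $x\in x_iU$ gives
\[
\sum_i|c_i|\,|\zeta_i|\le2|U|^{-1}\,V^+F_c .
\]
Both bounds and the pointwise convergence now follow from Lemma~\ref{lem:major}. The convergence is unconditional because the tails of $c$ tend to zero in $\ell^p_t(X)$.
\end{proof}

The sets $E_i=x_iU\setminus\bigcup_{j<i}x_jU$ partition $G$, and $|E_i|\le|U|$. By Lemma~\ref{lem:bessel}, the Riemann sum
\[
Tf=\sum_i|E_i|\,(f,\zeta_i)\,\zeta_i
\]
for the integral in \eqref{eq:rep} defines a bounded operator on $\cA^p_\alpha$.

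\begin{proposition}\label{prop:T}
We have $\|T-\gamma\,\mathrm{id}\|\le\gamma/2$. In particular, $T$ is invertible on $\cA^p_\alpha$.
\end{proposition}

\begin{proof}
Let $f\in\cA^p_\alpha$ and $x\in E_i$, and take $\eta$ from \eqref{eq:key}. The unimodular factor cancels, and so
\[
(f,\zeta_i)\,\zeta_i-(f,\pi(x)\zeta)\,\pi(x)\zeta
=(f,\pi(x)(\eta-\zeta))\,\pi(x)\eta+(f,\pi(x)\zeta)\,\pi(x)(\eta-\zeta).
\]
By \eqref{eq:dom} and Lemma~\ref{lem:pi}(1), the right side has modulus at most $3\epsilon\,W^+f(x)\,|\pi(x)1|$. Integrate over $E_i$, sum over $i$, and use \eqref{eq:rep}, which applies by part (A). The result is the pointwise inequality
\[
|Tf-\gamma f|\le3\epsilon\,V^+W^+f .
\]
By Lemma~\ref{lem:major}, $\|Tf-\gamma f\|\le3\epsilon M^2\|f\|=\frac\gamma2\|f\|$. The Neumann series gives the inverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(B)} and \textup{(C)}]
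Define
\[
c_i(f)=|E_i|\,(T^{-1}f,\zeta_i),\qquad\widetilde\zeta_i=|E_i|\,T^{-1}\zeta_i .
\]
The identities $f=TT^{-1}f$ and $f=T^{-1}Tf$ read
\[
f=\sum_ic_i(f)\,\zeta_i\qquad\text{and}\qquad f=\sum_i(f,\zeta_i)\,\widetilde\zeta_i .
\]
Since $T^{-1}$ is bounded and $|E_i|\le|U|$, Lemma~\ref{lem:bessel} shows that both coefficient maps and both synthesis maps are bounded, and that the series converge unconditionally. Applying the synthesis bounds to the two expansions gives the lower estimates for the coefficients.
\end{proof}

\subsection{The constant atom and the group $S$}
Let $S=AN$ be the solvable factor in the Iwasawa decomposition of $\sun$, with its left Haar measure. It acts simply transitively on $\B$.

\begin{corollary}\label{cor:S}
For $\zeta=1$, Theorem~\ref{thm:main} also holds with $S$ in place of $G$. With $w_i=x_i\cdot o$, every $f\in\cA^p_\alpha$ then satisfies
\[
f(z)=\sum_ic_i(f)\,\frac{(1-|w_i|^2)^{\sigma/2}}{(1-\dup{z}{w_i})^{\sigma}}
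\qquad\text{and}\qquad
\|f\|^p\asymp\sum_i|f(w_i)|^p(1-|w_i|^2)^{\alpha+n+1}.
\]
\end{corollary}

\begin{proof}
Formula \eqref{eq:haar} holds on $S$, and so does Lemma~\ref{lem:major}, with no average over $K$. By \eqref{eq:W1} we have $W_1f=Jf$, so $W_1f\in Y$ means that $f\in\cA^p_\alpha$. For such $f$, formula \eqref{eq:haar} turns \eqref{eq:rep} into the Bergman formula \eqref{eq:bergman}. The rest of the proof uses neither $K$ nor unimodularity, and is unchanged. The two displayed statements are (B) and (C), written out with \eqref{eq:pi} and \eqref{eq:W1}.
\end{proof}

\subsection{Further remarks}
The density required of $X$ is given by \eqref{eq:U}, and it does not depend on the separation constant $N$. Suitable sets always exist. Choose a compact symmetric neighborhood $U_0$ of the identity with $U_0^2\subseteq U$, and take $X$ maximal among the sets whose translates $x_iU_0$ are pairwise disjoint.

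The atom was never differentiated. Beyond continuity on the closed ball, its smoothness served only to pair it with distribution vectors. Suppose that $\zeta\ne0$ is merely holomorphic on $\B$ and continuous on $\overline{\B}$. The space of such functions is invariant under $\pi$ and pairs with $\cA^1_{\sigma-n-1}$ by integration. For this pairing, Lemma~\ref{lem:smooth}(3) follows from Fubini's theorem and the mean value identity $\int_K\varphi\circ k^{-1}\,dk=\varphi(o)$, and Section~3 applies word for word. Thus Theorem~\ref{thm:main} holds for every non-zero $\zeta$ in the ball algebra, provided that $\cV_\sigma^{-\infty}$ is replaced by $\cA^1_{\sigma-n-1}$ in part (A).

\end{document}
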